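\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\ba}{\backslash}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hyp}{$(\diamondsuit)$}
\setenumerate{label=\rm(\roman*)}

\title{Excluded minors are fragile: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroids, excluded minors, partial fields, stabilizers, fragility}

\begin{document}

\begin{abstract}
Fix a partial field $\PP$, an excluded minor $M$ for $\PP$-representability, and a non-binary $3$-connected strong $\PP$-stabilizer $N$. We prove that if $M\ba a,b$ is $3$-connected and has an $N$-minor, then it is $N$-fragile, unless $M$ has exactly four or five more elements than $N$. We also show that both exceptions occur. This settles a problem left open by Brettell, Oxley, Semple, and Whittle.
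\end{abstract}

\maketitle

\section{Introduction}

A standard way to bound the size of an excluded minor $M$ for representability over a partial field is to choose a strong stabilizer $N$ and a \emph{delete pair} for $N$, that is, a pair $\{a,b\}$ such that $M\ba a,b$ is $3$-connected and has an $N$-minor. One then tries to show that $M\ba a,b$ is $N$-fragile, and appeals to the structure of $N$-fragile matroids. The method goes back to Geelen, Gerards, and Kapoor~\cite{GGK00}, and was developed for partial fields by Mayhew, Whittle, and van Zwam~\cite{MWZ12}. Definitions are given in Section~\ref{pre}.

Brettell, Clark, Oxley, Semple, and Whittle~\cite{BCOSW20} proved that, when $|E(M)|\ge |E(N)|+10$, the matroid $M\ba a,b$ has at most five $N$-flexible elements, and that these lie in one of three configurations, later called gadgets. Brettell, Oxley, Semple, and Whittle~\cite{BOSW23} took the analysis further. Their main theorem assumes that $|E(M)|\ge |E(N)|+11$, that $M$ has no triads, and that $M\ba a,b$ is not $N$-fragile and has a gadget of the first type. It finds an element $u$, and $r(M)-2$ other elements each of which is $N$-essential in $M\ba a,b,u$ or $M\ba a,b/u$. This was used to bound the excluded minors for $2$-regular and $3$-regular matroids~\cite{BOSW23b}. As the introduction to~\cite{BOSW23} explains, the theorem is a substitute for the statement that every delete pair leaves an $N$-fragile matroid. We determine the values of $|E(M)|-|E(N)|$ for which that statement is true.

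\begin{theorem}\label{main}
Let $\PP$ be a partial field, $M$ an excluded minor for $\PP$-representability, and $N$ a non-binary $3$-connected strong $\PP$-stabilizer. If $|E(M)|-|E(N)|\notin\{4,5\}$, then $M\ba a,b$ is $N$-fragile for every delete pair $\{a,b\}$ for $N$.
\end{theorem}

\begin{theorem}\label{sharp}
For each $k\in\{4,5\}$, there are a partial field $\PP$, an excluded minor $M$ for $\PP$-representability, a non-binary $3$-connected strong $\PP$-stabilizer $N$, and a delete pair $\{a,b\}$ for $N$, such that $|E(M)|=|E(N)|+k$ and $M\ba a,b$ is not $N$-fragile.
\end{theorem}

Thus the non-fragile case treated in~\cite{BOSW23} never arises. No assumption about triads is needed, and the threshold $|E(N)|+11$ falls to $|E(N)|+6$, which is best possible.

We prove Theorem~\ref{main} in Section~\ref{fragile}, without using the classification of gadgets. The main idea is to regard a gadget as a four-point line that receives different cross ratios from two single-element deletions of $M$. We show that the two cross ratios must agree if $M$ is large enough. Theorem~\ref{sharp} is proved in Section~\ref{examples}.

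\section{Preliminaries}\label{pre}

We use the terminology of Oxley~\cite{Oxley11}. Throughout, $N$ is a $3$-connected matroid with at least four elements.

\subsection*{Connectivity}

Let $Q$ be a $3$-connected matroid. A set $X$ is \emph{$3$-separating} if $\lambda(X)\le2$, where $\lambda(X)=r(X)+r(E(Q)-X)-r(Q)$. A partition $(U,e,V)$ of $E(Q)$ is a \emph{vertical $3$-separation} if $U$ and $V$ are $3$-separating, have rank at least three, and both span $e$. The following facts are standard; see \cite[Chapter~8]{Oxley11} and \cite[Section~2]{BCOSW20}.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} (Uncrossing.) Let $X$ and $Y$ be $3$-separating. If $|X\cap Y|\ge2$, then $X\cup Y$ is $3$-separating. If $|E(Q)-(X\cup Y)|\ge2$, then $X\cap Y$ is $3$-separating.
\item\label{C2} Let $(X,e,Y)$ partition $E(Q)$, with $|X|,|Y|\ge2$. If $Y$ is $3$-separating and $e\in\cl(Y)$, then $e\in\cl(X)$.
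\item\label{C3} If $(X,Y)$ is a $3$-separation and $X$ meets both $\cl(Y)$ and $\cl^*(Y)$, then it meets each in exactly one element.
\item\label{C4} If $\si(Q/e)$ is not $3$-connected, then $Q$ has a vertical $3$-separation $(U,e,V)$, and $\co(Q\ba e)$ is $3$-connected (Bixby's Lemma).
\item\label{C5} If $e$ lies in a set of corank two with at least four elements, then $Q/e$ is $3$-connected.
\end{enumerate}

\subsection*{Minors and fragility}

An element $e$ of $Q$ is \emph{$N$-deletable} if $Q\ba e$ has an $N$-minor, and \emph{$N$-contractible} if $Q/e$ has one. It is \emph{$N$-flexible} if it is both, and \emph{$N$-essential} if it is neither. A matroid with an $N$-minor and no $N$-flexible element is \emph{$N$-fragile}. An $N$-deletable element is \emph{strongly $N$-deletable} if $\co(Q\ba e)$ is $3$-connected; \emph{strongly $N$-contractible} is defined dually.

A vertical $3$-separation $(U,e,V)$ is an \emph{$N$-separation} if $Q/e$ has an $N$-minor with at most one element in $U$. By \ref{C4}, there is one whenever $e$ is $N$-contractible but not strongly so. The next lemma is essentially \cite[Lemma~4.5]{BS14}.

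\begin{lemma}\label{side}
Let $(U,e,V)$ be an $N$-separation of a $3$-connected matroid $Q$. Moving $U\cap\cl(V)$ to $V$ gives another $N$-separation. If $V\cup e$ is closed, then
\begin{enumerate}
\item for each $x\in U$, the matroid $Q/e,x$ has an $N$-minor with at most one element in $U$; and
\item $U$ contains a set $U_0$ of at least two $N$-flexible elements with $e\in\cl(U_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from \ref{C2}. Suppose $V\cup e$ is closed. The matroid $Q/e$ is a $2$-sum along $(U,V)$, and the part containing $V$ has an $N$-minor. Contracting an element of $U$ leaves $\lambda(V)=1$, so this part survives as a minor, giving (i). The same holds on deleting an element of $U_0=U-\cl^*(V)$. By \ref{C3}, applied to $(U\cup e,V)$, there is at most one element in $U-U_0$. Such an element is a coloop of $Q|(U\cup e)$, so $e\in\cl(U_0)$.
\end{proof}

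\begin{corollary}\label{avoidp}
Let $Q$ be a $3$-connected matroid with an $N$-minor and at least $|E(N)|+2$ elements, and let $p\in E(Q)$. Then some element other than $p$ is strongly $N$-deletable or strongly $N$-contractible.
\end{corollary}
\begin{proof}
Up to duality, some $e\ne p$ is $N$-contractible. If it is not strongly so, then Lemma~\ref{side} gives an $N$-flexible element other than $p$, and we apply \ref{C4} to that element.
\end{proof}

\subsection*{Representation theory}

A \emph{partial field} $\PP=(R,G)$ consists of a non-zero commutative ring $R$ and a group $G$ of units containing $-1$. A \emph{representation} of a rank-$r$ matroid $Q$ over $\PP$ is an $r\times E(Q)$ matrix over $R$ in which a set of $r$ columns has determinant in $G$ if it is a basis, and determinant zero otherwise. We identify matrices that differ by scaling columns by elements of $G$, or by left multiplication by a matrix with determinant in $G$. In standard form, this is the scaling equivalence of~\cite{BOSW23}.

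A representation of $Q$ induces one of each minor $Q/C\ba D$, and two representations \emph{agree} on this minor if they induce the same one. A binary matroid has at most one representation. The representations of a $2$-sum correspond bijectively to pairs of representations of its parts. For this background, see \cite{MWZ12,PvZ10}.

We say that $N$ \emph{stabilizes} $Q$ if any two representations of $Q$ that agree on an $N$-minor are equal. A $\PP$-representable matroid $N$ is a \emph{strong $\PP$-stabilizer} if, for every $3$-connected $\PP$-representable $Q$, each representation of each $N$-minor of $Q$ extends to exactly one representation of $Q$. In Section~\ref{examples} we need Whittle's Stabilizer Theorem~\cite{Whittle99}, in its form for partial fields.

\begin{theorem}[Pendavingh and van Zwam~\cite{PvZ10}]\label{stabthm}
Let $Q$ be a $3$-connected $\PP$-representable matroid with an $N$-minor. If $N$ does not stabilize $Q$, then $Q$ has a $3$-connected minor $Q'$, not stabilized by $N$, such that $N$ is isomorphic to $Q'\ba d$, $Q'/o$, or $Q'/o\ba d$, for some elements $o$ and $d$. In the last case, at least one of $Q'/o$ and $Q'\ba d$ is $3$-connected.
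\end{theorem}

The next lemma is the usual gluing argument; compare \cite[Section~5]{MWZ12}.

\begin{lemma}\label{glue}
Suppose $Q\ba e,f$ is connected and has rank $r(Q)$. Given representations of $Q\ba e$ and $Q\ba f$ that agree on $Q\ba e,f$, there is a unique matrix, with columns labelled by $E(Q)$, that restricts to both. In particular, two representations of $Q$ that agree on $Q\ba e$ and on $Q\ba f$ are equal.
\end{lemma}
\begin{proof}
Put both representations in standard form relative to a basis of $Q\ba e,f$. Scale the entries on a spanning tree of the fundamental graph of $Q\ba e,f$ to be one. The common columns now coincide, and the two other columns are determined up to scaling.
\end{proof}

\subsection*{Stable matroids}

As in~\cite{GGK00}, we work with a relaxation of $3$-connectivity. Call a matroid \emph{stable} if it is connected and is not a $2$-sum of two non-binary matroids. We use the following known fact repeatedly.

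\begin{lemma}\label{extend}
Let $N$ be a non-binary strong $\PP$-stabilizer, let $Q$ be connected and $\PP$-representable, and let $Q'$ be a stable minor of $Q$ with an $N$-minor. Every representation of $Q'$ extends to $Q$. The extension is unique if $Q$ is stable.
\end{lemma}
\begin{proof}
Suppose first that $Q'=N$, and decompose $Q$ by $2$-sums. The representation extends uniquely to the $3$-connected part containing $N$. The other parts can be represented arbitrarily, and are binary if $Q$ is stable. In general, restrict to an $N$-minor of $Q'$, extend to $Q$, and use uniqueness for $Q'$.
\end{proof}

A \emph{subdivision} is a matroid obtained from a $3$-connected matroid with at least four elements by zero or more series extensions. Each of its $2$-separations has a side contained in a series class, so it is stable.

\begin{lemma}\label{unstable}
Let $Q$ be loopless, and let $Q_0=Q\ba D$ be a subdivision of rank $r(Q)$. If $Q$ is not stable, then $Q_0$ has a $2$-separation $(U,V)$, with $U$ contained in a series class, such that $D\subseteq\cl(U)\cup\cl(V)$ and $D\not\subseteq\cl(V)$.
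\end{lemma}
\begin{proof}
As $Q$ is connected, it has a $2$-separation $(U',V')$ with two non-binary parts. Both sides have rank at least two, so neither is spanning. Hence $U=U'-D$ and $V=V'-D$ are non-empty. Since $Q_0$ is connected,
\[r(U)+r(V)\ge r(Q)+1=r(U')+r(V').\]
So $U$ spans $U'$ and $V$ spans $V'$, and $(U,V)$ is a $2$-separation of $Q_0$. We may assume that $U$ lies in a series class. If $D\subseteq\cl(V)$, then the part containing $U'$ is a parallel extension of a circuit, and so is binary.
\end{proof}

\section{Delete pairs leave fragile minors}\label{fragile}

The following hypotheses are in force throughout this section.
\begin{itemize}[label=\hyp]
\item $M$ is an excluded minor for representability over a partial field $\PP=(R,G)$; the matroid $N$ is a non-binary $3$-connected strong $\PP$-stabilizer; and $M_0=M\ba a,b$ is $3$-connected and has an $N$-minor.
\end{itemize}

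As an excluded minor, $M$ is $3$-connected. Hence so are $M\ba a$ and $M\ba b$. Fix a representation of $M_0$, extend it to these two matroids, and glue the extensions by Lemma~\ref{glue}. The result is a \emph{companion matrix} $A$. Call a set $X$ of $r(M)$ elements \emph{faulty} if its determinant in $A$ is outside $G$ although $X$ is a basis, or is non-zero although $X$ is dependent. Faulty sets exist, since $M$ is not representable. They are a basis-free form of the incriminating sets of~\cite{MWZ12}, and part (iii) of the next lemma corresponds to \cite[Lemma~3.1]{BCOSW20}.

\begin{lemma}\label{faulty}
\hyp\ Let $X$ be faulty.
\begin{enumerate}
\item $X$ contains $\{a,b\}$, and contains no circuit of $M\ba a$ or $M\ba b$.
\item If $C$ is a circuit of $M\ba a$ or $M\ba b$ with $C-X=\{g\}$, then $(X-e)\cup g$ is faulty for each $e\in C-g$.
\item $X$ contains no strongly $N$-contractible element of $M_0$.
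\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $A$ restricts to representations of $M\ba a$ and $M\ba b$. In particular, a circuit of either matroid gives a linear dependence among the columns of $A$ with coefficients in $G$. This proves (i). It also shows that the exchange in (ii) multiplies the determinant by an element of $G$. As the exchange preserves closure in $M$, we obtain (ii).

Let $e$ be strongly $N$-contractible in $M_0$. Then $M_0/e$, $M\ba a/e$, and $M\ba b/e$ are $3$-connected up to parallel classes, and so are stable. By Lemma~\ref{extend}, some representation of $M/e$ agrees with $A$ on all three. By Lemma~\ref{glue}, this representation is $A/e$. Hence no faulty set contains $e$.
\end{proof}

The analogue of (iii) for deletion is the heart of the proof. Our first steps parallel \cite[Section~3]{BCOSW20}.

\begin{proposition}\label{deletable}
\hyp\ If $|E(M)|\ge|E(N)|+6$, then every faulty set contains every strongly $N$-deletable element of $M_0$.
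\end{proposition}
\begin{proof}
Suppose that $X$ is faulty, $u$ is strongly $N$-deletable, and $u\notin X$. Then $A\ba u$ does not represent $M\ba u$, so Lemma~\ref{glue} gives the following.

\begin{claim}\label{norep}
No representation of $M\ba u$ agrees with $A$ on both $M\ba u,a$ and $M\ba u,b$.
\end{claim}

Let $\sigma$ be a representation of $M\ba u$ that agrees with $A$ on the subdivision $M_0\ba u$. By \ref{norep} and symmetry, we may assume that $M\ba u,a$ is not stable. By Lemma~\ref{unstable}, $M_0\ba u$ has a series class $S$, with $|S|\ge2$, such that
\[b\in\cl(S)-\cl(Z),\qquad\text{where } Z=E(M_0\ba u)-S.\]
Write $M_0\ba u$ as the $2$-sum of a subdivision $K$ on $Z\cup p$ and a circuit $S\cup p$. Then $K$ has an $N$-minor, and $p$ is in no series pair of $K$. Since $M_0$ is $3$-connected, $u$ is spanned neither by $Z$ nor by any series class of $M_0\ba u$.

\begin{claim}\label{notZ}
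$a\notin\cl(Z)$.
\end{claim}
\begin{subproof}
Otherwise $M\ba u$ is a $2$-sum along $(Z\cup a,S\cup b)$. Its first part is also a part of $M\ba u,b$, and its second is a part of $M\ba u,a$. Giving each part the representation induced by $A$ contradicts \ref{norep}.
\end{subproof}

\begin{claim}\label{three}
If $|S|\ge3$, then $|S|=3$. In this case, for each $s\in S$, no faulty set contains $s$, and $a,b\notin\cl(Z\cup s)$.
\end{claim}
\begin{subproof}
The set $S\cup u$ has corank two in $M_0$. By \ref{C5}, each $s\in S$ is strongly $N$-contractible, and so lies in no faulty set. Thus $Z$, which has rank $r(M)-|S|+1$, contains the independent set $X-\{a,b\}$. It follows that $|S|=3$ and that $X-\{a,b\}$ spans $Z$. If $a$ or $b$ were in $\cl(Z\cup s)$, then Lemma~\ref{faulty} would allow us to exchange it for $s$, producing a faulty set that contains $s$.
\end{subproof}

\begin{claim}\label{notS}
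$a\notin\cl(S)$.
\end{claim}
\begin{subproof}
Suppose otherwise. Then $M\ba u$ is the $2$-sum of $K$ and a matroid $P$ on $S\cup\{a,b,p\}$. Since $M$ is simple and $|S|\le3$, we can choose $s\in S$ with $a,b\notin\cl(S-s)$. We have $s\notin X$. For $|S|=3$ this is part of \ref{three}. For $|S|=2$ it holds because $a$, $b$, and $s$ lie in the span of two elements, both in $M$ and in $A$.

By \ref{notZ} and \ref{three}, both $(S-s)\cup\{a,p\}$ and $(S-s)\cup\{b,p\}$ are circuits of $P$. So $M\ba s,u,b$ and $M\ba s,u,a$ are copies of $M_0\ba u$, and none of their series classes spans $u$. By Lemma~\ref{unstable}, $M\ba s,b$ and $M\ba s,a$ are stable. Take a representation of $M\ba s$ that agrees with $A$ on $M\ba s,b$. It induces the same representation of $K$ as $A$ does. Therefore it agrees with $A$ on $M\ba s,u,a$, and hence on $M\ba s,a$. Since $M_0\ba s$ is connected, Lemma~\ref{glue} shows that $A\ba s$ represents $M\ba s$. This contradicts $s\notin X$.
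\end{subproof}

By \ref{notZ}, \ref{notS}, and Lemma~\ref{unstable}, the matroid $M\ba u,b$ is stable. So $\sigma$ agrees with $A$ on $M\ba u,b$, and therefore disagrees with $A$ on $M\ba u,a$.

\begin{claim}
$|S|=2$.
\end{claim}
\begin{subproof}
Suppose $|S|=3$, and let $s\in S$. By \ref{three}, $A/s$ represents $M/s$. By \ref{three}, \ref{notS}, and Lemma~\ref{unstable} with $D=\{a,b\}$, the matroid $M\ba u/s$ is stable. So $\sigma$ and $A$ agree on it. Now choose distinct $s,s'\in S$ with $b\notin\cl(\{s,s'\})$. Then $M\ba u,a/s,s'$ is connected. By the dual of Lemma~\ref{glue}, $\sigma$ and $A$ agree on $M\ba u,a$, a contradiction.
\end{subproof}

Put $v=a$ and $T=S\cup b=\{t_1,t_2,t_3\}$, and let $\rho$ be the representation $A\ba v$ of $M\ba v$. We have reached the following position.
\begin{itemize}
\item $M\ba u,v$ is the $2$-sum of $K$ and a copy of $U_{2,4}$ on $T\cup p$.
\item Neither $u$ nor $v$ is in $\cl(Z)\cup\cl(T)$.
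\item $\rho$ and $\sigma$ induce the same representation of $K$, but different representations of the copy of $U_{2,4}$.
\end{itemize}
We make no further use of $A$ or $X$. We may therefore permute $T$, and we may interchange $(u,\sigma)$ with $(v,\rho)$.

For each $j$, the representations $\rho$ and $\sigma$ agree on the subdivision $M\ba t_j,u,v$. Extend their common restriction to a representation $\tau_j$ of $M\ba t_j$. By Lemma~\ref{unstable}, both $M\ba t_j,v$ and $M\ba t_j,u$ are stable. So $\tau_j$ agrees with $\rho$ on the former and with $\sigma$ on the latter.

Let $C$ and $D$ be disjoint subsets of $Z$. Call $M_1=M/C\ba D$ a \emph{reduction} if $|C|\le1$, the set $D$ is coindependent in $K/C$, and $K_1=K/C\ba D$ is a subdivision that has an $N$-minor and no series pair containing $p$. In particular, $M$ is a reduction. In any reduction, $M_1\ba u,v$ is a spanning restriction, and is the $2$-sum of $K_1$ and the line $T\cup p$. So $\rho$ and $\sigma$ disagree on it. Moreover, $K_1\ba p$ is a connected hyperplane of $M_1$.

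\begin{claim}\label{disagree}
Let $M_1$ be a reduction in which $t_1$ is parallel to neither $u$ nor $v$. Then $\tau_2$ and $\tau_3$ disagree on $M_1\ba t_2,t_3$.
\end{claim}
\begin{subproof}
The matroid $M_1\ba t_2,t_3,v$ consists of a connected hyperplane and two non-parallel elements outside it, so it is connected and spanning. The same is true of $M_1\ba t_2,t_3,u$. If the claim fails, then we can glue the representations of $M_1\ba t_2$ and $M_1\ba t_3$ induced by $\tau_2$ and $\tau_3$, obtaining a matrix $A'$. By the uniqueness in Lemma~\ref{glue}, $A'\ba v$ is induced by $\rho$, and $A'\ba u$ is induced by $\sigma$. Then $\rho$ and $\sigma$ agree on $M_1\ba u,v$, a contradiction.
\end{subproof}

\begin{claim}
There is a reduction $M_1\ne M$.
\end{claim}
\begin{subproof}
If $K$ has a series pair, contract one of its elements. Otherwise $K$ is $3$-connected, and $|E(K)|=|E(M)|-4\ge|E(N)|+2$. If some element of $Z$ is strongly $N$-contractible in $K$, contract it and simplify, retaining $p$. If not, then Corollary~\ref{avoidp} gives a strongly $N$-deletable $e\in Z$. The series class of $p$ in $K\ba e$ has at most one other element, since otherwise \ref{C5} gives a strongly $N$-contractible element of $Z$. Delete $e$, and contract that other element if it exists.
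\end{subproof}

Fix such an $M_1$. We consider how many of $u$ and $v$ lie in $\cl_{M_1}(T)$.

Suppose that neither does. Then $M_1\ba u$ and $M_1\ba v$ are stable, by Lemma~\ref{unstable} with $Q_0=M_1\ba u,v,t_3$. Extend the common restriction of $\rho$ and $\sigma$ from $Q_0$ to $M_1$, which is representable as it is a proper minor of $M$. The extension agrees with $\rho$ on $M_1\ba v$ and with $\sigma$ on $M_1\ba u$, a contradiction.

We may thus assume that $u\in\cl_{M_1}(T)$. At most one element of $T$ is parallel to $u$ in $M_1$, and at most one lies in $\cl_M(\{u,v\})$. Label $T$ so that $t_1$ has neither property. Then $M_1\ba t_2,t_3,v$ is obtained from $K_1$ by replacing $p$ with the series pair $\{t_1,u\}$. This subdivision has an $N$-minor, and $\tau_2$ and $\tau_3$ agree on it, since both agree there with $\rho$. If $v\notin\cl_{M_1}(T)$, then $M_1\ba t_2,t_3$ is stable by Lemma~\ref{unstable}. So $\tau_2$ and $\tau_3$ agree on it, contrary to \ref{disagree}.

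Finally, suppose that $u,v\in\cl_{M_1}(T)$. Since $|C|\le1$, the set $T\cup\{u,v\}$ has rank three in $M$. It is therefore spanned by $Y=\{t_1,u,v\}$, which is a triad of the connected matroid $M\ba t_2,t_3$. Let $(U,V)$ be a $2$-separation of this matroid with $|U\cap Y|\ge2$. Then $U\cup Y$ is also $2$-separating, so $U\cup Y\cup T$ is $2$-separating in $M$. Hence $|V-Y|\le1$, and $|V|=2$. It follows that $M\ba t_2,t_3$ is stable. As $\tau_2$ and $\tau_3$ agree on its minor $M_1\ba t_2,t_3,v$, they agree on $M\ba t_2,t_3$. This contradicts \ref{disagree} for the reduction $M$.
\end{proof}

It remains to pass from strongly removable elements to arbitrary ones. This is a question about connectivity alone. The uncrossing in \ref{twolines} below follows Oxley, Semple, and Whittle~\cite{OSW08}; see also the related analysis in~\cite{DGJSS21}.

\begin{lemma}\label{allstrong}
Let $Q$ be a $3$-connected matroid with an $N$-minor. Suppose that each circuit of $Q$ has at least two elements that are not strongly $N$-deletable. Then every $N$-deletable element is strongly $N$-deletable, and every $N$-contractible element is strongly $N$-contractible.
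\end{lemma}
\begin{proof}
If some element is $N$-contractible but not strongly so, then Lemma~\ref{side}(ii) gives a circuit in which all but at most one element is $N$-deletable. So the second conclusion follows from the first.

Suppose the first conclusion fails. We work in $Q^*$ for the rest of the proof, and call an element \emph{strong} if it is strongly $N^*$-contractible. Each cocircuit has at least two elements that are not strong. Choose an $N^*$-separation $(U,e,V)$ with $|U|$ minimum. By Lemma~\ref{side}, $V\cup e$ is closed and every element of $U$ is $N^*$-contractible.

Let $x\in U$, and let $(W,x,W')$ be a vertical $3$-separation with $|W\cap V|\le1$. By Lemma~\ref{side}(i), $Q^*/x$ has an $N^*$-minor with at most two elements in $W$, and hence with at most one. So $(W,x,W')$ is an $N^*$-separation, and
\begin{equation}\label{minimal}
|W|\ge|U|.
\end{equation}

\begin{claim}\label{twolines}
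Let $x\in U$, and let $(C,x,D)$ be a vertical $3$-separation with $e\in C$. Then $U\cap C$, $U\cap D$, and $V\cap C$ are non-empty, and both $(U\cap C)\cup\{e,x\}$ and $(U\cap D)\cup x$ have rank two.
\end{claim}
\begin{subproof}
As $x\in\cl(D)-\cl(V)$, the set $U\cap D$ is non-empty. Then $V\cap C$ is non-empty by \eqref{minimal}. Uncrossing $U$ and $D\cup x$ shows that $(U\cap D)\cup x$ is $3$-separating. If its rank exceeded two, then \ref{C2} would give a vertical $3$-separation with side $U\cap D$, violating \eqref{minimal}. Since $r(U)\ge3$, it follows that $U\cap C$ is non-empty. Now \eqref{minimal} gives $|V\cap D|\ge2$. So $(U\cap C)\cup\{e,x\}$ is $3$-separating, by uncrossing $U\cup e$ and $C\cup x$. It has rank two, again by \ref{C2} and \eqref{minimal}.
\end{subproof}

The set $U$ contains a cocircuit, so it has distinct elements $x$ and $x'$ that are not strong. Take vertical $3$-separations $(C,x,D)$ and $(C',x',D')$ with $e\in C\cap C'$, and put $\ell=(U\cap C)\cup\{e,x\}$. If $x'\notin\ell$, then \ref{twolines} makes the two or more elements of $\ell-e$ collinear with $x'$, which is impossible. So $x'\in\ell$. Then $U-\ell$ lies on a line through $x$ and on a line through $x'$, and so is a single element $y$. Thus $U\cap D=U\cap D'=\{y\}$. Note that $y\in\cl^*(\ell)$, since $y\notin\cl(V)$.

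\begin{claim}\label{spansline}
If a $3$-separating set $W$ spans $\ell$, and $y\in W\subseteq V\cup y$, then $V\subseteq W$.
\end{claim}
\begin{subproof}
Adding $\ell-e$ to $W$ preserves the rank of $W$ and lowers the rank of its complement. So $\lambda((V-W)\cup e)\le1$, and hence $V-W$ is empty.
\end{subproof}

Since $x'\in\cl(D')-\cl(D'-y)$, the set $(D'-y)\cup x'$ spans $y$. If $D\cap D'=\{y\}$, then this set is contained in $C$. In that case $y$ is in both the closure and the coclosure of $C\cup x$, so $\lambda(D-y)\le1$, a contradiction. Thus $|D\cap D'|\ge2$, and $D\cup D'$ is $3$-separating. By \ref{spansline}, it contains $V$, so $V\cap C\subseteq D'$.

Uncrossing $V\cup e$ and $C$ shows that $(V\cap C)\cup e$ is $3$-separating. If $|V\cap C|\ge2$, then $e\in\cl(V\cap C)$ by \ref{C2}. But then $D'$ spans $\ell$, and \ref{spansline} contradicts $V\cap C'\ne\emptyset$. So $V\cap C$ is a single element $w$. Likewise $V\cap C'$ is a single element $w'$, and $w\ne w'$.

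Now $C\cup x=\ell\cup w$, so $(C,x,D)$ is another $N^*$-separation whose first side has minimum size. In it, $w$ plays the part of $y$, and the same applies to $(C',x',D')$ and $w'$. The line through $e$ and $y$ contains no other element of $U$, so $y$ is strong by \ref{twolines}. Therefore $y$, $w$, and $w'$ are all strong, and all lie in $\cl^*(\ell)-\ell$. As $\lambda(\ell)\le2$, they form a triad. This is a contradiction.
\end{proof}

We can now prove a stronger form of Theorem~\ref{main}.

\begin{theorem}\label{strongmain}
\hyp\ If $|E(M)|\ge|E(N)|+6$, then every faulty set contains all of the $N$-deletable elements of $M_0$ and none of the $N$-contractible elements.
\end{theorem}
\begin{proof}
Let $X$ be faulty, and suppose that $M_0$ has a circuit $C$ with an element $g$ such that all elements of $C-g$ are strongly $N$-deletable. By Proposition~\ref{deletable}, $C-g\subseteq X$. By Lemma~\ref{faulty}, some faulty set omits an element of $C-g$, contrary to the same proposition. So Lemma~\ref{allstrong} applies to $M_0$. The theorem now follows from Lemma~\ref{faulty}(iii) and Proposition~\ref{deletable}.
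\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $M\ba a,b$ has an $N$-flexible element. Then it exceeds $N$ in both rank and corank, so $|E(M)|\ge|E(N)|+4$. By Theorem~\ref{strongmain}, $|E(M)|\le|E(N)|+5$.
\end{proof}

\section{The two exceptions}\label{examples}

To prove Theorem~\ref{sharp}, we construct a partial field whose long lines can be listed, and a matroid $N$ that exactly fills one of them. Fix a sufficiently large integer $m$. In this section, \emph{bounded} means bounded independently of $m$.

\subsection*{The partial field}

Let $i=\sqrt{-1}$. Let $F$ be the field of rational functions over $\mathbb Q(i)$ in the \emph{main} variables $c_1,\dots,c_m$, $c'_1,\dots,c'_m$, $c''_1,\dots,c''_{m-1}$ and the \emph{auxiliary} variables $q,s,s'$. The involutions
\[\kappa(x)=\frac{1-x}{1+x}\qquad\text{and}\qquad\iota(x)=-\frac1x\]
generate a Klein four-group $\Gamma$. The fixed points of $\kappa$, $\iota$, and $\kappa\iota$ are $-1\pm\sqrt2$, $\pm i$, and $1\pm\sqrt2$, respectively. Write $\Phi=\{-1\pm\sqrt2\}$, and note that $\Phi$ is disjoint from $F$.

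Put $B=\{0,\infty,1,-1\}$ and $O=B\cup\{\pm i\}$. We view $O$ as a regular octahedron on the Riemann sphere. The group $\Gamma$ acts on $O$ by rotations and is transitive on $B$. The orbits of $\kappa$ on $O$ are $\{0,1\}$, $\{\infty,-1\}$, and $\{\pm i\}$. Define
\begin{align*}
\Sigma_1&=O\cup\{c_j,\kappa(c_j):j\le m\},\\
\Sigma_2&=B\cup\{q,-1/q\}\cup\{c'_j,\kappa(c'_j):j\le m\},\\
\Sigma_3&=B\cup\{\pm q,\pm1/q,s,\kappa(s),s'\}\cup\{c''_j,\kappa(c''_j):j<m\},
\end{align*}
and let $\widehat\Sigma_w=\Sigma_w\cup\kappa(\Sigma_w)$. Thus $\widehat\Sigma_1=\Sigma_1$. Let $R$ be the ring generated over $\mathbb Z[i]$ by the elements $(x-y)^{\pm1}$, where $x$ and $y$ are distinct finite members of the same $\Sigma_w$ and $\{x,y\}\ne\{s,\kappa(s)\}$. Our partial field is $\PP=(R,R^\times)$.

The polynomial ring over $\mathbb Z[i]$ has unique factorisation, and every prime occurring in a unit of $R$ occurs in one of these generators. Two $\PP$-representations that are equivalent over $F$ are equivalent over $\PP$, as one sees by scaling a spanning forest of the fundamental graph. So we may change coordinates over $F$ freely.

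A \emph{$\PP$-line} is a finite subset of $F\cup\{\infty\}$ all of whose cross ratios are units of $R$. The points of a rank-two minor of a $\PP$-representation form a $\PP$-line. The next proof uses the base locus of a pencil, as in the theory of multinets~\cite{FY07}.

\begin{lemma}\label{fourvars}
A cross ratio $\alpha$ of a $\PP$-line involves at most four variables.
\end{lemma}
\begin{proof}
Suppose $\alpha$ is non-constant, and regard it as a function on a product of complex projective lines. Colour the components of the divisors $\alpha=0$, $\alpha=1$, and $\alpha=\infty$ by these three values. Since $\alpha$ and $1-\alpha$ are units, each component either sets one variable equal to a constant, or relates two variables by a M\"obius map. Call the set of these variables its \emph{support}. Each variable of $\alpha$ occurs in a support of each colour.

Two components with different colours and different supports have a non-empty irreducible intersection. This lies in the base locus of $\alpha$, and hence in a component of the third colour. If all supports are singletons, it follows that $\alpha$ involves just one variable. It also follows that a two-element support meets every support of another colour.

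So suppose that $\{\xi,\eta\}$ is a support of colour $0$. Any further variable $\zeta$ of $\alpha$ lies in a support of colour $1$, which must be $\{\xi,\zeta\}$ or $\{\eta,\zeta\}$. The other of these two sets is then a support of colour $\infty$. Given three further variables, two would be paired in colour $1$ with the same member of $\{\xi,\eta\}$. This gives disjoint two-element supports of different colours, a contradiction.
\end{proof}

\begin{lemma}\label{lines}
Let $S$ be a $\PP$-line.
\begin{enumerate}
\item Suppose $S$ contains $\phi_1(\xi_1),\dots,\phi_k(\xi_k)$, where $k\ge4$, the $\xi_j$ are distinct main variables, and the $\phi_j$ are non-constant rational functions whose coefficients involve none of $\xi_1,\dots,\xi_k$. Then the $\xi_j$ lie in a common $\Sigma_w$, and each $\phi_j$ is $\phi_1$ or $\phi_1\kappa$. Moreover, either $\phi_1$ has degree one, or it has degree two and $\phi_1=\phi_1\kappa$.
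\item If $S$ contains members of $\Sigma_w$ involving ten different main variables, then $S\subseteq\widehat\Sigma_w$.
\item If $|S|$ exceeds a certain bounded number, then, for some $w$, the set $S$ is projectively equivalent to a subset of $\widehat\Sigma_w$ or of $\phi(\widehat\Sigma_w\cup\Phi)$, where $\phi\in\mathbb Q(i)(x)$ has degree two and $\phi=\phi\kappa$. In the latter case $|S|\le m+9$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a function of a main variable $\xi\in\Sigma_w$, a unit of $R$ has all its zeros in $\widehat\Sigma_w\cup\Phi$. Applying this to a cross ratio gives the following.
\begin{itemize}[label=$(*)$]
\item If $S$ contains a non-constant function $\phi(\xi)$ of $\xi$ and three points $y,y',y''$ not involving $\xi$, then each root of $\phi(x)=y$ lies in $\widehat\Sigma_w\cup\Phi$.
\end{itemize}
In (i), for $j\ne1$, the roots of $\phi_1(x)=\phi_j(\xi_j)$ are simple and depend on $\xi_j$. By $(*)$, they lie in $\{\xi_j,\kappa(\xi_j)\}$, and $\xi_j$ lies in the same $\Sigma_w$ as $\xi_1$. This proves (i).

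Next suppose that $S$ contains $\phi(x_1),\dots,\phi(x_{10})$, where $\phi\in\mathbb Q(i)(x)$ is non-constant and the $x_j\in\Sigma_w$ involve distinct main variables. By Lemma~\ref{fourvars}, any other point of $S$ involves at most seven variables. So $(*)$ gives $S\subseteq\phi(\widehat\Sigma_w\cup\Phi)$. This proves (ii).

For (iii), we may assume that $0,1,\infty\in S$. Each point then involves at most four variables, and differences of distinct finite points are units. Given four variables, we can specialise them into a finite field of bounded order so that no prime of a generator that involves only these variables vanishes. The points of $S$ involving only these variables have distinct images, so their number is bounded. By the Erd\H os--Rado sunflower lemma, a large enough $S$ has points $y_1,\dots,y_{13}$ such that each $y_j$ involves a main variable $\xi_j$ occurring in none of the other twelve.

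The cross ratio of four of these points involves the corresponding four variables, and so no others. Move $y_1,y_2,y_3$ to $0,1,\infty$, and then give $\xi_1,\xi_2,\xi_3$ general rational values. This turns $y_j$, for $j\ge4$, into a non-constant function of $\xi_j$ alone, without changing the cross ratios of these ten points. So a projective image of $S$ contains these ten functions. Now apply (i) and the argument for (ii). The last assertion holds because $\kappa$ has at most $m+9$ orbits on $\widehat\Sigma_w\cup\Phi$.
\end{proof}

A \emph{quadrangle} is a set of four points of $F^2$, no three collinear. By Desargues' involution theorem, some projective involution exchanges the slopes in each of its three pairs of opposite sides.

\begin{lemma}\label{trapezoid}
Suppose that all six slopes of a quadrangle lie in $\Sigma_1$, and that two opposite sides have the same slope $\sigma$. Then all six slopes lie in $O$, and the associated involution is the half-turn of $O$ about $\sigma$.
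\end{lemma}
\begin{proof}
Let $\alpha,\alpha'$ and $\beta,\beta'$ be the slopes of the other two opposite pairs. The sets $\{\sigma\}$, $\{\alpha,\alpha'\}$, and $\{\beta,\beta'\}$ are disjoint. After a constant change of coordinate that makes these slopes finite,
\[\frac1{\alpha-\sigma}+\frac1{\alpha'-\sigma}=\frac1{\beta-\sigma}+\frac1{\beta'-\sigma}.\]
Since $\kappa$ fixes no point of $O$, no three distinct members of $\Sigma_1$ coincide along a hypersurface. So a pole of one of these terms cannot cancel, and all the slopes are constant. Return to the original coordinate and rotate $O$ so that $\sigma=\infty$. Then $\alpha+\alpha'=\beta+\beta'$, with all terms in $\{0,\pm1,\pm i\}$. As the two pairs are disjoint, both sums are zero.
\end{proof}

\subsection*{The matroids}

In a space with basis $e_1,e_2,e_3$, parametrise three projective lines by
\[\Lambda(x)=e_1-xe_3,\qquad\Lambda'(y)=e_1-ye_2,\qquad L(z)=e_2-ze_3.\]
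For finite non-zero parameters, these three points are collinear exactly when $x=yz$. To \emph{attach} a finite subset of $F^2$ to the line $e-xe'$, take a new basis vector $\epsilon$ and represent $(\alpha,\beta)$ by $\epsilon+\alpha e-\beta e'$. Two points joined with slope $x$ span the point $e-xe'$, which we call their \emph{mark}. An element placed on one of the three lines is its own mark. In a configuration built this way, the rank of a set $X$ is the number of attached sets that $X$ meets, plus the rank of the set of marks determined by $X$.

For $1\le j\le m$, let $g_j=\Lambda(c_j)$, and let $P_j$ be the quadrangle
\[f_{j1}=(0,0),\quad f_{j2}=(1+c_j,1-c_j),\quad f_{j3}=(2,0),\quad f_{j4}=(0,-2c_j).\]
Its sides $12$, $34$, $13$, $24$, $14$, $23$ have slopes $\kappa(c_j)$, $c_j$, $0$, $1$, $\infty$, $-1$, respectively. Both of our matroids contain $g_1,\dots,g_m$, together with $P_1,\dots,P_m$ attached to $\Lambda$.

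To obtain $N$, also attach $P_0=\{0,1\}\times\{0,i\}$ to $\Lambda$. This matroid is non-binary. It is $3$-connected, being a union of $3$-connected planes that share $g_1,\dots,g_m$.

To obtain $M$, instead attach the square $\{0,1\}^2$ to $\Lambda'$, and attach to $L$ the set $P$ consisting of
\[t_1=\tfrac{1-q}{1+q^2}(1,q),\quad t_2=(0,0),\quad t_3=(1,q),\quad u=(1-q,0),\quad v=(1,-1).\]
Here $\{t_1,t_2,t_3\}$ and $\{t_1,u,v\}$ are lines of slopes $q$ and $-1/q$. The pairs $t_2u$, $t_3v$, $t_3u$, $t_2v$ have slopes $0$, $\infty$, $1$, $-1$. We have $|E(N)|=5m+4$ and $|E(M)|=5m+9$.

\begin{lemma}\label{minors}
Every proper minor of $M$ is $\PP$-representable. A representation of $M\ba t_1$ is obtained by setting $q=i$.
\end{lemma}
\begin{proof}
For each single-element deletion or contraction, we give a configuration over $R$ that has the required matroid over $F$ and modulo every maximal ideal of $R$. Its non-zero maximal subdeterminants are then units. In each case, differences of points in an attached set are unit multiples of $(1,x)$ or $(0,1)$, so we need only compare marks. Distinct members of one $\Sigma_w$ remain distinct modulo every maximal ideal, except possibly for $s$ and $\kappa(s)$. In particular, the truth of $x=yz$ is preserved when $x$ and $yz$ lie in a common $\Sigma_w$ and are not this pair. We also note that merging the marks of two opposite sides of a quadrangle, with no other change, affects no rank. Indeed, a set containing both sides spans the whole line of attachment.

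First remove an element of $P$. For $M\ba t_1$, set $q=i$; this merges the marks of $t_2t_3$ and $uv$. In the other cases, what remains of $P$ is either a set of points of $L$, or three collinear points and a fourth point. Its distinct marks can be prescribed independently, and we replace $q$ and $-1/q$ by $i$ and $-i$. All products $yz$ now lie in $\Sigma_1$. No new relation $x=yz$ arises, since $\pm i$ are not marks on $\Lambda$.

Next remove an element of the square. The marks on $\Lambda'$ are then $0$, $\infty$, and one $\varepsilon\in\{\pm1\}$. Replace $q$ by $\varepsilon q$, and each $c_j$ by $c'_j$. The marks on $\Lambda$ and the products $yz$ all lie in $\Sigma_2$.

By symmetry, it remains to remove an element of $P_m\cup g_m$. Replace $c_j$ by $c''_j$ for $j<m$. If an element of $P_m$ is removed, then what remains of $P_m$ is three non-collinear points or three points of $\Lambda$. So we can replace the marks $c_m$ and $\kappa(c_m)$, where they occur, by $s$ and $s'$. For $M\ba g_m$, set $c_m=s$; the marks $s$ and $\kappa(s)$ then occur only on two opposite sides of $P_m$. In these cases the marks on $\Lambda$ and the products $yz$ all lie in $\Sigma_3$. Finally, $M/g_m$ is a parallel extension of $M/g_m\ba g_1$, which is a minor of $M\ba g_1$.
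\end{proof}

Contracting the point $L(z)$ identifies $\Lambda'(y)$ with $\Lambda(yz)$. So the matrix defining $N$ is a minor of our representation of $M\ba t_1$, and is itself a $\PP$-representation. We call it the \emph{standard} representation of $N$.

\subsection*{The stabilizer property}

A \emph{transversal} is a set $T$ consisting of one element of $P_0$ and one of $f_{j1}$ and $f_{j2}$ for each $j\ge1$, where both types $f_{j1}$ and $f_{j2}$ occur. The matroid $N/T$ is loopless of rank two. In the standard representation, its elements occupy all positions in $\Sigma_1$ except one of $\pm i$. A \emph{switch in $P_j$} replaces the element of $T\cap P_j$ by another permitted element.

\begin{lemma}\label{reps}
Every $\PP$-representation of $N$ is the image of the standard one under an automorphism of $R$.
\end{lemma}
\begin{proof}
Any representation of $N$ over $F$ consists of $m+1$ quadrangles attached to the line spanned by the $g_j$. Coincidences between marks of different quadrangles, or between a mark and some $g_j$, are dependencies of $N$. So each slope $x\in\Sigma_1$ is replaced by a well-defined slope $\bar x$, and these slopes determine the representation. Contracting a transversal gives a $\PP$-line with $2m+5$ points. By Lemma~\ref{lines}(iii), and then (ii) for the omitted slope, we may assume that all $\bar x$ lie in one $\widehat\Sigma_w$.

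The quadrangles $P_1,\dots,P_m$ all give the involution $\tau$ that exchanges $\bar0$ with $\bar1$, and $\overline\infty$ with $\overline{-1}$. Its coefficients involve at most four variables. For all but boundedly many $j$, the slope $\bar c_j$ involves some other main variable, and then $\tau(\bar c_j)$ can only be $\kappa(\bar c_j)$. So $\tau=\kappa$, and the slopes $\bar x$ with $x\ne\pm i$ form $m+2$ orbits of $\kappa$.

None of these orbits involves an auxiliary variable $\xi$. Otherwise, a cross ratio formed from that orbit and two points in main variables would have a prime factor $\xi^2\pm2\xi-1$, and these primes occur in no generator of $R$. Counting orbits now shows that $w\ne3$.

Since $P_0$ is a parallelogram, the involution fixing $\bar0$ and $\overline\infty$ exchanges the distinct slopes $\bar i$ and $\overline{-i}$. If $w=2$, then these two slopes lie in the $\Gamma$-orbit of $q$, so this involution belongs to $\Gamma$. But no involution in $\Gamma$ fixes a point of $\widehat\Sigma_2$. Hence $w=1$, and $\{\bar i,\overline{-i}\}$ is the remaining orbit of $\kappa$. By Lemma~\ref{trapezoid}, both this pair and $\{\bar0,\overline\infty\}$ are antipodal pairs of $O$. Therefore $\{\bar i,\overline{-i}\}=\{\pm i\}$.

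After changing coordinate by an element of $\Gamma$, we have $\bar x=x$ for all $x\in B$. The substitution $i\mapsto\bar i$, $c_j\mapsto\bar c_j$ is now an automorphism of $F$ of finite order. It maps $\Sigma_1$ to $\Sigma_1$ or $\iota(\Sigma_1)$, and fixes $\Sigma_2$ and $\Sigma_3$. Since $\iota(x)-\iota(y)=(x-y)/xy$, it preserves $R$.
\end{proof}

\begin{lemma}\label{rankthree}
Let $Q$ be a simple rank-three matroid that is not the union of two lines, and let $o\in E(Q)$. Let $\rho$ and $\rho'$ be distinct $\PP$-representations that agree on $Q/o$. Suppose the positions $x_e$ of the elements of $Q/o$ make up $\Sigma_1$, except possibly for one of $\pm i$. Then $Q$ has a line $\ell$ avoiding $o$ such that
\begin{enumerate}
\item $x_e\in O$ for each $e\notin\ell\cup o$;
\item when $o$ is the origin and $\ell$ is the line at infinity, with positions as slopes, the points of $\rho$ off $\ell$ are constant vectors up to one common scalar; and
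\item some position in $B$ is occupied by no element of $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin by finding a long line.

\begin{claim}
Some line avoiding $o$ has at least $25$ elements.
\end{claim}
\begin{subproof}
Suppose not, and work in $\rho$. Fix $z\ne o$, and choose one element at each position $c_j$. Each line through $z$ contains at most $24$ chosen elements. By Lemma~\ref{lines}(iii), we may take the positions $y_e$ in $Q/z$ to lie in $\phi(\widehat\Sigma_w\cup\Phi)$, for some $\phi\in\mathbb Q(i)(x)$ of degree one or two. Each $y_e$ involves at most one variable. For only boundedly many chosen elements is $y_e$ constant, or does it involve a given variable. So there is a set $Y$ of chosen elements, with $|Y|\to\infty$ as $m\to\infty$, such that each $y_e$ is non-constant, and the pairs $(x_e,y_e)$ for $e\in Y$ share no variable with each other or with $(x_z,y_o)$.

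Put the line $oz$ at infinity. Affine coordinates are then given by M\"obius functions of $x$ and of $y$. For $e,e',e''\in Y$, the ratio of the slopes of $ee'$ and $ee''$ is either one or a cross ratio of $Q/e$. If, at each of these three elements, $x$ and $y$ involved different variables, then this ratio would involve six variables, contrary to Lemma~\ref{fourvars}. So, after shrinking $Y$ and possibly replacing $\phi$ by $\phi\kappa$, we have $y_e=\phi(x_e)$ for all $e\in Y$. Thus $Y$ lies on an irreducible curve $\mathcal C$ parametrised birationally by $x$. Its members are generic points of $\mathcal C$, and so are smooth points. As $|Y|>24$, the curve is not a line.

The coordinates of any element $g$ involve boundedly many variables. This is clear off the line $oz$, and on that line it follows from Lemma~\ref{fourvars} applied in $Q/e$ for some $e\in Y$. So Lemma~\ref{lines}(i) applies to the projection of $\mathcal C$ from $g$. This projection either has degree one or is $\kappa$-invariant. In the second case $g$ lies on every chord joining parameters $x$ and $\kappa(x)$, and at most one point of the plane has this property. Hence projection from some member of $Y$ has degree one, and $\mathcal C$ is a conic. Every element lies on $\mathcal C$, except possibly one element $g$ at the common point of those chords.

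Projection from $o$ has degree one, so $o\in\mathcal C$. Any other element $e$ on $\mathcal C$ has parameter $x_e$. By Lemma~\ref{lines}(ii), applied to the projection from a member of $Y$, the parameter of $o$ lies in $\Sigma_1$. If the exceptional element $g$ does not exist, then $Q$ is uniform and this parameter is the unoccupied position. If $g$ exists, then it is the only element in more than one triangle, and $o$ has parameter $\kappa(x_g)$. Either way, $\rho$ is determined by $Q$ and the positions $x_e$. So $\rho=\rho'$, a contradiction.
\end{subproof}

Let $\ell$ be such a line, use the coordinates in (ii), and put $W=E(Q)-(\ell\cup o)$. The elements of $W$ occupy at least two positions. By Lemma~\ref{lines}(ii), in either representation all slopes between points of $W\cup o$ lie in $\Sigma_1$. We obtain $\rho'$ from $\rho$ by multiplying each $z\in W$ by a scalar $\mu_z$, and these scalars are not all equal. Call a pair $\{z,z'\}\subseteq W$ \emph{split} if $x_z\ne x_{z'}$ and $\mu_z\ne\mu_{z'}$. There is at least one split pair.

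Let $\sigma$ and $\sigma'$ be the slopes of a split pair $\{z,z'\}$ in $\rho$ and $\rho'$. They differ, so neither is the position of an element of $\ell$. Thus either $\sigma$ is the unoccupied position, or $\sigma=x_{z''}$ for some $z''\in W$. In the second case $\{o,z,z',z''\}$ is a quadrangle of $\rho$ with two parallel sides. The same alternatives hold for $\sigma'$, and the second occurs at least once. By Lemma~\ref{trapezoid}, we have $x_z,x_{z'},\sigma,\sigma'\in O$. In particular, $\mu_z/\mu_{z'}$ is constant. So all ratios of the scalars $\mu$ are constant, and (ii) holds for $\rho$ if and only if it holds for $\rho'$. We may therefore fix a split pair and assume that $\sigma=x_{z''}$.

An element of $W$ with position outside $O$ would form a split pair with $z$ or $z'$. This proves (i).

For (ii), scale so that $z,z',z''$ are constant vectors. By (i), any other point $y\in W$ is $\theta$ times a constant vector, for some $\theta\in F$. Suppose $\theta$ is not constant. Two of $z,z',z''$ lie off the line $oy$, and their slopes to $y$ are $\gamma_1(\theta)$ and $\gamma_2(\theta)$, for constant M\"obius maps with $\gamma_1(\infty)=\gamma_2(\infty)=x_y$. These slopes are distinct members of $\Sigma_1$ involving the same variable. So $\gamma_2=\kappa\gamma_1$, and $\kappa$ fixes $x_y$, a contradiction.

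Finally, suppose (iii) fails. Then $\{\sigma,\sigma'\}=\{\pm i\}$, so $x_z,x_{z'}\in B$. By Lemma~\ref{trapezoid}, the slopes of $zz''$ and $z'z''$ also lie in $B$. So neither of these pairs is split, and $\mu_z=\mu_{z''}=\mu_{z'}$, a contradiction.
\end{proof}

\begin{proposition}\label{stabilizer}
The matroid $N$ is a strong $\PP$-stabilizer.
\end{proposition}
\begin{proof}
By Lemma~\ref{reps}, if one representation of $N$ extends to a given matroid, then all do. By the same lemma, it suffices to prove uniqueness of extensions for the standard representation. In it, we write a point $f\in P_j$ as $f+\epsilon_j$, identifying $F^2$ with the span of $\Lambda$.

\begin{claim}\label{column}
If $Q$ is connected and $Q\ba d=N$, then two representations of $Q$ that agree on $N$ are equal.
\end{claim}
\begin{subproof}
Write the column of $d$ as $d_0+\sum_j\delta_j\epsilon_j$, with $d_0\in F^2$, and use primes for the second representation. The matroid $Q$ determines whether $\delta_j=0$. Contracting a transversal $T=\{f_0,\dots,f_m\}$ sends $d$ to
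\[d_T=d_0-\sum_j\delta_jf_j\in F^2.\]
If $d_T\ne0$, then its slope lies in $\Sigma_1$ by Lemma~\ref{lines}(ii). As only one position is unoccupied in $N/T$, this slope is determined by $Q$.

Choose $T$ so that each type occurs at least five times and $d_T\ne0$. This is possible since $d$ is not a loop: if $d_T=0$, then some $\delta_j\ne0$, and we switch in $P_j$. Scale so that $d'_T=d_T$. Replacing $f_j$ by $f_j+y$ changes the two vectors to $d_T-\delta_jy$ and $d_T-\delta'_jy$. If these are parallel and $y$ is not parallel to $d_T$, then $\delta_j=\delta'_j$. Switches therefore give $\delta_j=\delta'_j$, unless $j\ge1$ and $d_T$ has slope $\kappa(c_j)$. In that case we may assume that $\delta_j$ and $\delta'_j$ are non-zero, and we replace $f_j$ by $f_{j3}$. The unoccupied positions are now $\kappa(c_j)$ and one of $\pm i$. Neither new vector has slope $\kappa(c_j)$, so again they are parallel, and $\delta_j=\delta'_j$. Hence the two columns are equal.
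\end{subproof}

\begin{claim}\label{row}
Let $Q$ be $3$-connected. Suppose that $Q/o=N$, or that $Q/o\ba d=N$ and $Q\ba d$ is $3$-connected. Then two representations of $Q$ that agree on $N$ are equal.
\end{claim}
\begin{subproof}
Suppose $\rho\ne\rho'$ agree on $N$. If there is no element $d$, ignore the conditions on $d$ below. By \ref{column}, the representations agree on $Q/o$. So they arise from one matrix by adding a unit column $o$ and a row, say $h$ for $\rho$ and $h'$ for $\rho'$.

Call a transversal $T$ \emph{good} if $d_T\ne0$ and $Q/T$ is not the union of two lines. For such a $T$, use row operations to make $h$ and $h'$ vanish on $T$. If the representations agreed on $Q/T$, then, as $Q/T/o$ is connected, $h'$ would be a linear combination of $h$ and the other rows after scaling the column $o$. This would give $\rho=\rho'$. So Lemma~\ref{rankthree} applies to $\si(Q/T)$ for every good $T$.

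We next find a good transversal in which each type occurs at least four times. Start with $T$ as in \ref{column}, and suppose it is not good. Then we can make $h$ vanish on all of $E(N)$ except one parallel class of $N/T$. By $3$-connectivity, $h$ is non-zero on two elements $e$ and $e'$ of this class. They lie in different sets $P_j$, and their position is in $B$. Switch in the set containing $e$, to an element other than $e$. Then $h$ still vanishes on the transversal, and $e$ and $e'$ now have different positions. So $o,e,e'$ are non-collinear and lie off the line containing $g_1,\dots,g_m$; thus the contraction is not the union of two lines. The same holds for a switch in the set containing $e'$. These two switches change $d_T$ by multiples of non-parallel vectors, so one of them keeps $d_T\ne0$.

Fix a good $T$ as above, and let $\ell$ be given by Lemma~\ref{rankthree}. Make $h$ vanish on $T$ and on $\ell$. By part (i) of that lemma, $h$ vanishes on every $g_j$, $f_{j1}$, and $f_{j2}$. By part (iii), there are distinct $j,k\ge1$, and elements $e\in P_j$ and $e'\in P_k$ with the same position, such that $h(e)$ and $h(e')$ are non-zero. As before, after possibly interchanging $j$ and $k$, a switch in $P_k$ gives another good transversal. Its line $\ell$ contains all the $g_j$, and so is again given by $h=0$.

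The affine point of $e$ is the same for these two transversals. The two affine points of $e'$ are $(e'-f_{k1})/h(e')$ and $(e'-f_{k2})/h(e')$. By Lemma~\ref{rankthree}(ii), all three points are constant vectors up to one common scalar. So $f_{k2}-f_{k1}$ has constant slope. But its slope is $\kappa(c_k)$, a contradiction.
\end{subproof}

By Theorem~\ref{stabthm}, one case remains: $Q$ and $Q/o$ are $3$-connected, $Q/o\ba d=N$, and $Q\ba d$ is not $3$-connected. Then $Q\ba d$ has a series pair $\{o,z\}$. Two representations that agree on $N$ also agree on $Q/z\ba d\cong N$. By \ref{column}, they agree on $Q/o$ and on $Q/z$. Since $Q/o,z$ is connected, they are equal by the dual of Lemma~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $M_0=M\ba v,t_3$ and $K=M_0\ba u/t_1$. Then $K$ is obtained from $M$ by replacing $P$ with the single point $t_2=L(q)$, and $K/t_2\cong N$. Similarly, $M_0/u\ba t_2$ is obtained by replacing $P$ with $L(-1/q)$, so it is isomorphic to $K$. Hence $u$ is both $K$-flexible and $N$-flexible in $M_0$.

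In each of the sequences
\[N,\ K,\ M_0/t_1,\ M_0\qquad\text{and}\qquad K,\ M\ba t_1/t_3,\ M\ba t_1,\]
each term arises from the previous one by extensions that create no loop, coloop, or parallel pair, or by a coextension that creates no loop, coloop, or series pair. So all these matroids are $3$-connected. In particular, $\{v,t_3\}$ is a delete pair for both $N$ and $K$. By Proposition~\ref{stabilizer} and Lemma~\ref{extend}, both $N$ and $K$ are strong $\PP$-stabilizers.

Suppose $M$ has a $\PP$-representation. By Lemma~\ref{reps} and Proposition~\ref{stabilizer}, its restriction to $M\ba t_1$ is, up to an automorphism of $R$, the one with $q=i$. There the distinct lines $t_2t_3$ and $uv$ meet at $L(i)$, which is spanned by $E(M)-P$. But $t_1$ lies on both lines and is not spanned by $E(M)-P$. So $M$ is not $\PP$-representable, and by Lemma~\ref{minors} it is an excluded minor. Since $|E(M)|=|E(N)|+5=|E(K)|+4$, the theorem follows.
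\end{proof}

\section{Final remarks}

The faulty sets of Section~\ref{fragile} do not depend on $N$. So Theorem~\ref{strongmain} also handles several stabilizers at once, as is needed for $\{U_{2,5},U_{3,5}\}$ in~\cite{BOSW23b}.

\begin{corollary}
Let $M$ be an excluded minor for representability over a partial field $\PP$, and suppose $M\ba a,b$ is $3$-connected. Let $\mathcal N$ be a set of non-binary $3$-connected strong $\PP$-stabilizers, each with at most $|E(M)|-6$ elements. Then there is no element $e$ for which both $M\ba a,b,e$ and $M\ba a,b/e$ have a minor isomorphic to a member of $\mathcal N$.
\end{corollary}
\begin{proof}
By Theorem~\ref{strongmain}, such an element would lie both inside and outside a faulty set.
\end{proof}

Theorem~\ref{strongmain} also forces the rank and corank of $M$ to be close.

\begin{corollary}
\hyp\ If $|E(M)|\ge|E(N)|+6$, then
\[-r^*(N)\le r(M)-r^*(M)\le r(N).\]
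\end{corollary}
\begin{proof}
Write $N\cong M_0/C\ba D$, where $|C|=r(M)-r(N)$ and $|D|=r^*(M)-r^*(N)-2$. A faulty set has $r(M)$ elements, contains $D\cup\{a,b\}$, and avoids $C$.
\end{proof}

The partial field in Section~\ref{examples} was built for the purpose. We do not know whether either exception in Theorem~\ref{main} occurs when $\PP$ is a field.

\end{document}
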